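\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Da}{{\mathfrak D}_{\vec\alpha}}
\newcommand{\Dw}{{\mathfrak D}_{w}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cyclic polynomials on the polydisk]{Cyclic polynomials in anisotropic Dirichlet spaces of the polydisk}
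\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given real numbers $\alpha_1,\dots,\alpha_n$, consider the holomorphic functions on the polydisk whose Taylor coefficients are square summable against $\prod_j(k_j+1)^{\alpha_j}$. We determine the cyclic polynomials of this space, for every $n$ and all parameters. Let $p$ have no zeros in the polydisk, and split its zero set in $\TT^n$ into manifolds on which all coordinate projections have constant rank. We prove that:
\begin{itemize}
\item $p$ is cyclic if and only if each of these manifolds has a non-zero, non-negative normal vector whose support $J$ satisfies $\sum_{j\in J}\alpha_j\le c(J)$, where $c(J)$ is the codimension of the projection of the manifold to $\TT^J$;
\item the criterion is equivalent to a capacity condition, and extends to all doubling weights and to functions holomorphic across the boundary;
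\item a similar criterion decides when a polynomial ideal is dense. In particular, an ideal without common zeros in $\DD^n$ is dense in $H^2(\DD^n)$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A polynomial without zeros in the polydisk
\[\DD^n=\{z\in\CC^n\colon |z_1|<1,\dots,|z_n|<1\}\]
may still vanish on a sizeable part of the torus
\[\TT^n=\{\zeta\in\CC^n\colon |\zeta_1|=\dots=|\zeta_n|=1\},\]
and these boundary zeros can prevent it from being cyclic in a space of Dirichlet type. When $n=2$ they consist of points and curves, and their effect is understood. When $n\ge3$ they form a real algebraic set that can have complicated singularities and can lie in many different ways relative to the coordinate axes. We shall see that only one feature of each smooth piece matters: its cone of normal vectors with non-negative entries.

\subsection{Dirichlet spaces on the polydisk}
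Put $\NN=\{0,1,\dots\}$. A continuous function $w\colon[0,\infty)^n\to(0,\infty)$ is a \emph{doubling weight} if there are $C,a>0$ such that
\begin{equation}\label{E:doubling}
w(\xi)\le Ct^a\,w(\eta)\quad\text{whenever}\quad \frac1t\le\frac{1+\xi_j}{1+\eta_j}\le t\ \text{ for all }j.
\end{equation}
We let $\Dw$ be the Hilbert space of functions $f=\sum_{k\in\NN^n}\hat f(k)z^k$ on $\DD^n$ with
\[\|f\|_w^2=\sum_{k\in\NN^n}w(k)|\hat f(k)|^2<\infty.\]
The product weight $\prod_j(1+\xi_j)^{\alpha_j}$, with $\vec\alpha\in\RR^n$, gives the \emph{anisotropic Dirichlet space} $\Da$. If all the $\alpha_j$ are equal the space is called isotropic, and the common values $-1$, $0$ and $1$ give the Bergman, Hardy and Dirichlet spaces. The total-degree weights $(1+\xi_1+\dots+\xi_n)^s$ are also doubling. So are the mixed weights
\begin{equation}\label{E:mixed}
w(\xi)=\prod_{\emptyset\ne I\subset\{1,\dots,n\}}\Bigl(1+\sum_{j\in I}\xi_j\Bigr)^{\alpha_I},\qquad\alpha_I\in\RR,
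\end{equation}
with or without logarithmic factors.

\subsection{Cyclic vectors and boundary measures}
Multiplication by each coordinate is bounded on $\Dw$. Write $[f]$ for the closure of the polynomial multiples of $f$. The function $f$ is \emph{cyclic} if $[f]=\Dw$, or equivalently if $1\in[f]$. Point evaluations in $\DD^n$ are bounded, so the zero set $\cZ(f)$ of a cyclic function misses $\DD^n$.

A second obstruction goes back to Brown and Shields \cite{BS}; see \cite{BCLSS} for the bidisk. Define the \emph{energy} of a measure $\mu$ on $\TT^n$ by
\begin{equation}\label{E:energy}
\cE_w(\mu)=\sum_{k\in\NN^n}\frac{|\mu(z^k)|^2}{w(k)},\qquad \mu(z^k)=\int\zeta^k\,d\mu(\zeta).
\end{equation}
This is the squared norm of $\mu$ as a functional on $\Dw$. Suppose that $f$ is holomorphic near $\overline{\DD}{}^n$ and that $\cZ(f)\cap\TT^n$ carries a probability measure of finite energy. The resulting functional annihilates $[f]$ but not $1$, and so $f$ is not cyclic.

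\subsection{Statement of results}
Neuwirth, Ginsberg and Newman \cite{NGN} proved that polynomials without zeros in $\DD^n$ are cyclic in $H^2(\DD^n)$. On the bidisk, the cyclic polynomials of the isotropic spaces were found in \cite{BKKLSS}, and those of all the spaces $\Da$ by Knese, Kosi\'nski, Ransford and Sola \cite{KKRS}. Their theorem concerns an irreducible $p$ that depends on both variables and has no zeros in $\DD^2$. If $\cZ(p)\cap\TT^2$ is infinite, then $p$ is cyclic exactly when $\alpha_1+\alpha_2\le1$. If it is finite and non-empty, the condition is $\min\{\alpha_1,\alpha_2\}\le1$. Nailwal and Zalar \cite{NZ} recently extended this to the weights \eqref{E:mixed} with $n=2$.

In higher dimensions, Bergqvist \cite{Ber} obtained partial results for isotropic spaces and observed that the orientation of the zero set plays a role. Sampat \cite{Sam} has settled the problem for total-degree weights on all products of balls. On the polydisk his criterion is that $s$ be at most the codimension of $\cZ(p)\cap\TT^n$ in $\TT^n$. As far as we know, the problem for $\Da$ has remained open for every $n\ge3$, even in the isotropic case.

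To state our solution we need some notation. Let $[n]=\{1,\dots,n\}$. For $J\subset[n]$, let $\pi_J\colon z\mapsto z_J$ be the projection onto the coordinates in $J$, and identify $\RR^J$ with the space of vectors that vanish off $J$. We use angular coordinates $\zeta_j=e^{ix_j}$ on $\TT^n$, so that tangent spaces are subspaces of $\RR^n$.

A \emph{stratum} is a connected, smooth, embedded submanifold $M\subset\TT^n$, possibly a point, on which every $\pi_J$ has constant rank. For $x\in M$ put
\[c_M(J)=|J|-\dim\pi_J(T_xM),\qquad \Gamma_x=(T_xM)^\perp\cap[0,\infty)^n.\]
Let $\cP(M)$ be the family of supports $\{j\colon\nu_j\neq0\}$ of the non-zero vectors $\nu\in\Gamma_x$. Lemma~\ref{L:strata} shows that $\cP(M)$ does not depend on $x$, and that the sets in the theorems below are countable unions of strata. For polynomials, finitely many strata suffice.

\begin{theorem}\label{T:main}
Let $n\ge1$ and $\vec\alpha\in\RR^n$. Let $f$ be holomorphic in a neighborhood of $\overline{\DD}{}^n$, with no zeros in $\DD^n$, and write $\cZ(f)\cap\TT^n$ in any way as a finite or countable union of strata. Then $f$ is cyclic in $\Da$ if and only if, for each of these strata $M$, there is $J\in\cP(M)$ such that
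\begin{equation}\label{E:criterion}
\sum_{j\in J}\alpha_j\le c_M(J).
\end{equation}
\end{theorem}

This is a special case of a result for all doubling weights. Call a stratum \emph{thin} for $w$ if
\[\int_{\Gamma_x}\frac{d\xi}{w(\xi)}=\infty,\]
where $d\xi$ is Lebesgue measure on the span of $\Gamma_x$. Otherwise, and in particular if $\Gamma_x=\{0\}$, call it \emph{thick}. By Lemma~\ref{L:cone}, the choice of $x$ is immaterial, and for $\Da$ thinness means that \eqref{E:criterion} holds for some $J\in\cP(M)$.

\begin{theorem}\label{T:doubling}
Let $w$ be a doubling weight, and let $f$ and the strata be as in Theorem~\ref{T:main}. The following are equivalent.
\begin{enumerate}
\item $f$ is cyclic in $\Dw$.
\item No probability measure on $\cZ(f)\cap\TT^n$ has finite energy.
\item All the strata are thin.
\end{enumerate}
\end{theorem}

We can also treat several polynomials at once. For an ideal $\cI\subset\CC[z_1,\dots,z_n]$ with common zero set $\cZ(\cI)$, consider the semialgebraic set
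\[E(\cI)=\{\zeta\in\TT^n\colon(\zeta_J,\lambda)\in\cZ(\cI)\text{ for some }J\subset[n]\text{ and }\lambda\in\DD^{J^c}\}.\]

\begin{theorem}\label{T:ideal}
Let $w$ be a doubling weight, and write $E(\cI)$ as a finite or countable union of strata. Then $\cI$ is dense in $\Dw$ if and only if all these strata are thin.
\end{theorem}

\begin{corollary}\label{C:hardy}
If $\sum_j\max\{\alpha_j,0\}\le1$, then every ideal without common zeros in $\DD^n$ is dense in $\Da$. For all other $\vec\alpha$ this is false.
\end{corollary}

For the Hardy space, Corollary~\ref{C:hardy} is the topological Nullstellensatz underlying a conjecture of Douglas and Paulsen \cite{DP}. Gelca \cite{Gel} proved it for $n=2$, and we know of no earlier proof for $n\ge3$. Mironov and Sampat \cite{MS} study jointly cyclic polynomials in general spaces, with partial results beyond two variables.

\begin{remark}
The main step in our proof is to turn a functional annihilating $[f]$ into a distribution on $\cZ(f)\cap\TT^n$ that can be multiplied by cut-off functions. After that, the singularities of the zero set can be ignored. Several ingredients have precedents. \L ojasiewicz's inequality is used to produce smooth quotients in \cite{BKKLSS,KKRS}. An induction through simpler zero-free functions appears in \cite{Sam}, with polar derivatives where we use slices. Section~\ref{S:thick} is a multiparameter form of an argument used for arcs in \cite{NZ}. The position of tangent spaces relative to the positive cone is familiar from boundary interpolation \cite{BuS}, and Lemma~\ref{L:calculus} is modeled on Dyn'kin's functional calculus \cite{Dyn}.
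\end{remark}

\section{Preliminaries}
We collect some tools, translate thinness into inequalities, and work out examples. Throughout, $w$ is a doubling weight, $a$ is the exponent in \eqref{E:doubling}, and $\lesssim$ denotes inequality up to a constant factor. A \emph{dyadic} number is one of $1,2,4,\dots$. As $R$ runs through the $n$-tuples of dyadic numbers, the boxes
\[Q_R=\{\xi\colon R_j\le1+\xi_j<2R_j\text{ for all }j\}\]
partition $[0,\infty)^n$, and $w\asymp w(R)$ on $Q_R$.

\subsection{Multipliers and distributions}\label{S:tools}
Fix an integer $s>n+a/2$. Let $\cA$ be the algebra of holomorphic functions on $\DD^n$ with bounded derivatives of order at most $s$, with its natural norm. The multiplier norm of $z^k$ on $\Dw$ is $O((1+|k|)^{a/2})$, while $|\hat h(k)|\lesssim(1+|k|)^{-s}\|h\|_{\cA}$. Hence the Taylor series of $h\in\cA$ converges in multiplier norm, and
\[\|hf\|_w\lesssim\|h\|_{\cA}\|f\|_w,\qquad hf\in[f]\qquad(f\in\Dw).\]
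A product of cyclic multipliers is cyclic, since $q_if\to1$ implies $q_ifh\to h$.

We call a distribution $u$ on $\TT^n$ \emph{admissible} if, for some $C$ and $m$,
\begin{equation}\label{E:adm}
|u(z^kq)|\le C(1+|k|)^m\|q\|_w\qquad(k\in\ZZ^n,\ q\in\CC[z]).
\end{equation}
Two operations preserve this property. The first is multiplication by a smooth function, as one sees by expanding that function in a Fourier series. The second is passing from a distribution on $\TT^J$, admissible for the restriction of $w$ to $[0,\infty)^J$, to its tensor product with Lebesgue measure on $\TT^{J^c}$. Indeed, if $q=\sum_lq_l(z_J)z_{J^c}^l$, then only $l=-k_{J^c}$ contributes to the left side of \eqref{E:adm}, and $\|q_l\|_w\lesssim(1+|l|)^{a/2}\|q\|_w$.

We shall use the following classical facts.
\begin{itemize}
\item[(F1)] (\L ojasiewicz \cite[Theorem 6.4]{BM}.) If $F,G$ are continuous subanalytic functions on a compact subanalytic set, and $G=0$ wherever $F=0$, then $|G|^N\lesssim|F|$ for some $N$.
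\item[(F2)] (\cite[Theorem 2.3.3]{H1}.) A distribution of order $m$ on a torus annihilates every smooth function whose derivatives of order at most $m$ vanish on its support.
\item[(F3)] (Tucker \cite{Tuc}.) For each subspace $T\subset\RR^J$, there are non-negative vectors $v\in T$ and $\nu\in T^\perp$ whose supports partition $J$.
\item[(F4)] (Baire.) If a non-empty locally compact set $S$ is covered by countably many submanifolds, then one of them contains a non-empty relatively open subset of $S$.
\end{itemize}

\subsection{Strata and their cones}

\begin{lemma}\label{L:strata}
\textup{(a)} Real-analytic subsets and real-analytic submanifolds of $\TT^n$ are countable unions of real-analytic strata. Semialgebraic subsets are finite unions of such strata.

\textup{(b)} For a stratum $M$, the family $\cP(M)$ does not depend on $x$. If $J\ne\emptyset$ is not in $\cP(M)$, then near each point of $M$ there are a smooth tangent field $v$ and a set $A\subsetneq J$ such that $v_j\equiv0$ for $j\in A$ and $v_j>0$ for $j\in J\setminus A$.
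\end{lemma}

\begin{proof}
(a) An analytic subset of a real-analytic manifold is a locally finite union of connected analytic submanifolds \cite[\S2]{BM}. On a connected analytic submanifold, the points where some $\pi_J$ has less than its maximal rank form an analytic subset of smaller dimension, and the components of the complement are strata. Now use induction on the dimension. For semialgebraic sets, each step produces finitely many semialgebraic pieces \cite[Chapter 2]{BCR}.

(b) Apply (F3) to $\pi_J(T_xM)$. At each $x$, exactly one of the following holds: $\Gamma_x$ contains a vector $\nu$ with support $J$, or $T_xM$ contains a vector $v$ for which $v_J$ is non-negative and non-zero. In the second case, let $A=\{j\in J\colon v_j=0\}$. Since the ranks are constant, the spaces $(T_xM)^\perp\cap\RR^J$ and $T_xM\cap\ker\pi_A$ form smooth vector bundles. Extending $\nu$ or $v$ to a local section shows that both alternatives are open conditions, and provides the required field. As $M$ is connected, the same alternative holds everywhere.
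\end{proof}

To a chain $J_1\subsetneq\dots\subsetneq J_d$ of subsets of $[n]$ we attach the vectors $\xi(t)$ and $R(r)$ given by
\[\xi_j(t)=\sum_{i\colon j\in J_i}t_i,\qquad R_j(r)=\prod_{i\colon j\in J_i}r_i\qquad(t\in[0,\infty)^d,\ r\in[1,\infty)^d).\]

\begin{lemma}\label{L:cone}
Let $M$ be a stratum with $d=\dim\Gamma_x\ge1$. Every maximal chain in $\cP(M)$ has the form $J_1\subsetneq\dots\subsetneq J_d$ with $c_M(J_i)=i$, and satisfies
\begin{equation}\label{E:chain}
\int_{[0,\infty)^d}\frac{dt}{w(\xi(t))}\asymp\sum_{r\ \mathrm{dyadic}}\frac{r_1r_2^2\cdots r_d^d}{w(R(r))}.
\end{equation}
The stratum is thick if and only if \eqref{E:chain} is finite for every maximal chain. For the weight \eqref{E:mixed}, it is thin if and only if
\[\sum_{I\colon I\cap J\ne\emptyset}\alpha_I\le c_M(J)\quad\text{for some }J\in\cP(M).\]
\end{lemma}

\begin{proof}
The non-zero faces of the pointed polyhedral cone $\Gamma_x$ are the sets $\Gamma_x\cap\RR^J$ with $J\in\cP(M)$. Such a face spans $(T_xM)^\perp\cap\RR^J$, so it has dimension $c_M(J)$. Since the face lattice is graded by dimension, maximal chains have the stated form.

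For each $J\in\cP(M)$, choose $\nu_J\in\Gamma_x$ with support $J$. This vector lies in the relative interior of its face. Barycentric subdivision expresses $\Gamma_x$ as the union, over maximal chains, of the simplicial cones $\{\sum_it_i\nu_{J_i}\colon t_i\ge0\}$. The coordinates of $\sum_it_i\nu_{J_i}$ are comparable to those of $\xi(t)$. Thus $M$ is thick exactly when all the integrals in \eqref{E:chain} converge.

The substitution $1+t_i+\dots+t_d=r_i\cdots r_d$ takes $[0,\infty)^d$ to $[1,\infty)^d$. It gives $dt=\prod_ir_i^{i-1}dr_i$ and $1+\xi_j(t)=R_j(r)$, and \eqref{E:chain} follows from \eqref{E:doubling}. Finally, for the weight \eqref{E:mixed} we have $w(R(r))\asymp\prod_ir_i^{\beta_i}$, where $\beta_i=\sum_{I\cap J_i\neq\emptyset}\alpha_I$. The series therefore converges if and only if $\beta_i>i$ for all $i$.
\end{proof}

In particular, Theorem~\ref{T:main} follows from Theorem~\ref{T:doubling}.

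\subsection{Functions of two and three variables}\label{S:low}
Let $f$ be as in Theorem~\ref{T:main}. A real-analytic stratum in $\cZ(f)$ cannot have $\Gamma_x=\{0\}$. Otherwise, by (F3), it would contain an analytic arc $x(t)$ with $x_j'(0)>0$ for all $j$, and putting $t=i\epsilon$ in the identity $f(e^{ix(t)})=0$ would give a zero in $\DD^n$.

Let $n=2$, and let $p$ be a polynomial with no zeros in $\DD^2$ and no factor $z_j-\zeta$. Its strata are then points and arcs of negative slope. For a point, $\Gamma_x$ is the whole quadrant, and \eqref{E:criterion} amounts to $\min\{\alpha_1,\alpha_2\}\le1$. For an arc, $\Gamma_x$ is a ray with support $\{1,2\}$, and \eqref{E:criterion} reads $\alpha_1+\alpha_2\le1$. This is the theorem of \cite{KKRS}. The theorem of \cite{NZ} follows in the same way from Lemma~\ref{L:cone}.

For $n=3$, the complete list of possibilities, up to a permutation of the variables, is as follows.
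\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Stratum & Thin for $\Da$ if and only if\\\hline
point & $\min\{\alpha_1,\alpha_2,\alpha_3\}\le1$\\
curve, tangent signs $(+,0,0)$ & $\min\{\alpha_2,\alpha_3\}\le1$\\
curve, tangent signs $(+,+,0)$ & $\alpha_3\le1$\\
curve, tangent signs $(+,-,0)$ & $\min\{\alpha_1+\alpha_2,\alpha_3\}\le1$\\
curve, tangent signs $(+,+,-)$ & $\min\{\alpha_1+\alpha_3,\alpha_2+\alpha_3,\frac{\alpha_1+\alpha_2+\alpha_3}2\}\le1$\\
surface, normal $\ge0$ with support $J$ & $\sum_{j\in J}\alpha_j\le1$
\end{tabular}
\end{center}
For example, $2-z_3-z_1z_2$ and $2-z_3(z_1+z_2)$ each vanish on a single circle in $\TT^3$. In the isotropic scale, the first is cyclic exactly for $\alpha\le1$, and the second exactly for $\alpha\le2/3$.

\subsection{A function vanishing on a subtorus}
For $1\le c\le m\le n$, consider
\[p(z)=c-z_1\cdots z_{m-c}\,(z_{m-c+1}+\dots+z_m).\]
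Its zero set in $\TT^n$ is the subtorus $M$ on which $z_1\cdots z_{m-c}z_j=1$ for $m-c<j\le m$. The members of $\cP(M)$ are the sets $J=[m-c]\cup S$ with $\emptyset\ne S\subset[m]\setminus[m-c]$, and $c_M(J)=|S|$. So $p$ is cyclic in the isotropic space if and only if $\alpha\le c/m$. On the other hand, any $f$ as in Theorem~\ref{T:main} with a zero on $\TT^n$ has critical exponent $\min_M\max_{J\in\cP(M)}c_M(J)/|J|$. The critical exponents in dimension $n$ are therefore precisely the fractions in $(0,1]$ with denominator at most $n$.

\begin{remark}
It is essential that the sum in \eqref{E:energy} runs over $\NN^n$, and not over $\ZZ^n$ as it does for Riesz energy. The polynomial $2-z_1z_2z_3(z_4+z_5)$ is non-cyclic for $\alpha>2/5$. However, $\zeta_4=\zeta_5$ on its zero set in $\TT^5$, so every probability measure there has $\mu(z_4^lz_5^{-l})=1$ for all $l$. Its two-sided energy is thus infinite for $\alpha\le1/2$.
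\end{remark}

\section{Thick zero sets}\label{S:thick}
We begin the proof of Theorem~\ref{T:doubling} by constructing measures of finite energy. Let $\sigma$ denote surface measure on $M$, or the unit mass if $M$ is a point.

\begin{theorem}\label{T:energy}
Let $M$ be a thick stratum. Each point of $M$ has a neighborhood $U$ in $M$ such that, for some $K$,
\[\cE_w(\phi\sigma)\lesssim\|\phi\|_{C^K}^2\qquad(\phi\in C_c^\infty(U)).\]
\end{theorem}

We estimate the energy of $\mu=\phi\sigma$ one box $Q_R$ at a time. There are finitely many orderings of the variables, so it is enough to treat the boxes with $R_1\ge\dots\ge R_n$. Put $R_{n+1}=1$ and $r_m=R_m/R_{m+1}$. The $r_m$ range independently over the dyadic numbers.

\begin{lemma}\label{L:box}
If $U$ is small enough, then for each $b>0$ there is $K$ such that
\[\sum_{k\in Q_R\cap\NN^n}|\mu(z^k)|^2\lesssim\|\phi\|_{C^K}^2\prod_{m=1}^nr_m^{c_M([m])}\prod_{m\colon[m]\notin\cP(M)}r_m^{-b}.\]
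\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:energy}]
Take $b=n+a+1$, divide by $w(R)$, and sum over $R$. Replacing $r_m$ by $1$ changes $w(R)$ by a factor $O(r_m^a)$. Hence the summation over those $r_m$ with $[m]\notin\cP(M)$ converges geometrically, and at the cost of a constant we may set them all equal to $1$. If $\cP(M)$ is empty, we are done. Otherwise the remaining sets $[m]$ belong to a maximal chain in $\cP(M)$. What is left is then a subseries of the series in \eqref{E:chain}, which converges because $M$ is thick.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:box}]
Let $B$ be the set of $m$ for which $\pi_{[m]}$ has larger rank on $M$ than $\pi_{[m-1]}$. The $x_j$ with $j\in B$ are coordinates on $M$ near $\overline U$, and $|[m]\setminus B|=c_M([m])$. For a bounded function $g$ on $U$, apply Bessel's inequality in $k_B$ and then sum over the other entries of $k$. This gives
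\begin{equation}\label{E:bessel}
\sum_{k\in Q_R\cap\NN^n}\Bigl|\int_Ue^{ik\cdot x}g\,d\sigma\Bigr|^2\lesssim\|g\|_\infty^2\prod_{j\notin B}R_j=\|g\|_\infty^2\prod_mr_m^{c_M([m])}.
\end{equation}

Among the $m$ with $[m]\notin\cP(M)$, choose one for which $r_m$ is largest. If there is none, or if this $r_m$ is below a fixed constant, then \eqref{E:bessel} with $g=\phi$ suffices. Otherwise take $v$ and $A$ from Lemma~\ref{L:strata}(b) for $J=[m]$; we may assume that $v$ is defined near $\overline U$. Let $R_*=\max\{R_j\colon j\in[m]\setminus A\}$, so that $R_*\ge R_m\ge r_m$.

For $k\in Q_R$ we have $k_j<2R_*$ when $j\notin A$, and $k_j<2R_*/r_m$ when $j>m$. The function $k\cdot v=\sum_{j\notin A}k_jv_j$ therefore has all its derivatives $O(R_*)$. Its terms with $j\le m$ are non-negative, so
\[k\cdot v\ge\epsilon(R_*-1)-CR_*/r_m\ge\epsilon R_*/2\]
for a fixed $\epsilon>0$, once $r_m$ is large. Integrating by parts $K$ times along $v$, we obtain
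\[\mu(z^k)=\int_Ue^{ik\cdot x}g_k\,d\sigma,\qquad\|g_k\|_\infty\lesssim R_*^{-K}\|\phi\|_{C^K}.\]
Here $g_k$ depends only on the entries $k_j$ with $j\notin A$, so at most $R_*^n$ different functions $g_k$ occur. Applying \eqref{E:bessel} to each of them, we gain a factor $R_*^{n-2K}$. This is at most $r_m^{-nb}$ when $2K\ge n+nb$, and the lemma follows from the choice of $m$.
\end{proof}

\section{Thin zero sets}
The proof of cyclicity has two independent parts.

\begin{theorem}\label{T:extension}
Let $f$ be holomorphic near $\overline{\DD}{}^n$, with no zeros in $\DD^n$. If $f$ is not cyclic in $\Dw$, then $\cZ(f)\cap\TT^n$ supports a non-zero admissible distribution.
\end{theorem}

\begin{theorem}\label{T:support}
If the support of a non-zero admissible distribution is covered by countably many strata, then one of them is thick.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:doubling}]
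We saw in the introduction that (1) implies (2). Theorem~\ref{T:energy}, with $\phi\ge0$ of integral $1$, shows that (2) implies (3). Theorems~\ref{T:extension} and~\ref{T:support} show that (3) implies (1).
\end{proof}

\subsection{From annihilators to distributions}
A functional on $\Dw$ has moments indexed by $\NN^n$, whereas a distribution needs moments indexed by $\ZZ^n$. We supply the missing ones by dividing by the coordinates modulo $f$.

\begin{proof}[Proof of Theorem~\ref{T:extension}]
Choose a minimal $I\subset[n]$ such that $f(z_I,0)$ is not cyclic in $\Dw$. Since $f(0)\ne0$, the set $I$ is not empty. A function of $z_I$ is cyclic in $\Dw$ if and only if it is cyclic in the subspace of functions of $z_I$, because setting the other variables equal to zero is a multiplicative contraction. Moreover, if $f(\zeta_I,0)=0$ with $\zeta_I\in\TT^I$, then $f(\zeta_I,\cdot)\equiv0$, by Hurwitz's theorem applied to $f(r\zeta_I,\cdot)$ as $r\to1^-$. Since we may take a tensor product with Lebesgue measure, it is enough to treat $f(z_I,0)$. In other words, we may assume that each slice $g_j=f|_{z_j=0}$ is cyclic.

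Fix $j$, and let $f_\lambda(z)$ be the result of replacing $z_j$ by $\lambda$ in $f(z)$. If $f_\lambda(z)=0$ with $z\in\overline{\DD}{}^n$ and $|\lambda|<1$, then $g_j(z)=0$, again by Hurwitz's theorem. By (F1) there is $N$, which we take to be the same for all $j$, such that
\[\bigl((1-|\lambda|)|g_j(z)|\bigr)^N\lesssim|f_\lambda(z)|\qquad(z\in\overline{\DD}{}^n,\ |\lambda|\le1).\]
Put $K=s+N(s+1)$, and define
\[h_\lambda=\frac{g_j^K}{f_\lambda},\qquad q_\lambda=\frac{f_\lambda-f}{z_j-\lambda}.\]
The $z$-derivatives of $h_\lambda$ of order at most $s$ are $O(|g_j|^{K-s}|f_\lambda|^{-s-1})$, and $q_\lambda(z)$ is holomorphic near $\overline{\DD}{}^{n+1}$. Hence $h_\lambda$ and $q_\lambda h_\lambda$ have $\cA$-norm $O((1-|\lambda|)^{-K})$. They satisfy
\begin{equation}\label{E:resolvent}
(z_j-\lambda)\,q_\lambda h_\lambda=g_j^K-fh_\lambda.
\end{equation}
Define $e_{j,m}\in\cA$ for $m\in\ZZ$ by
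\[e_{j,m}=z_j^mg_j^K\quad(m\ge0),\qquad q_\lambda h_\lambda=\sum_{m\ge0}e_{j,-m-1}\lambda^m.\]
Cauchy's estimates on the circles $|\lambda|=1-1/(m+2)$ show that $\|e_{j,m}\|_{\cA}$ grows at most polynomially in $|m|$. Comparing powers of $\lambda$ in \eqref{E:resolvent} gives
\begin{equation}\label{E:shift}
z_je_{j,m}-e_{j,m+1}\in f\cA\qquad(m\in\ZZ).
\end{equation}

Now let $\Lambda\ne0$ be a bounded functional annihilating $[f]$, and hence $f\cA$. For $k\in\ZZ^n$, put $e_k=\prod_je_{j,k_j}$. The numbers $\Lambda(e_k)$ grow at most polynomially, so there is a distribution $u$ on $\TT^n$ with $u(z^k)=\Lambda(e_k)$. By \eqref{E:shift},
\[u(z^kq)=\Lambda(e_kq)\qquad(k\in\ZZ^n,\ q\in\CC[z]).\]
This identity shows that $u$ is admissible. Letting $q$ run through the Taylor polynomials of $f$, we get $u(z^kf)=0$ for all $k$. Thus $fu=0$, and $u$ is supported in $\cZ(f)$. Finally, $e_0=\prod_jg_j^K$ is cyclic, so $u(q)=\Lambda(e_0q)\ne0$ for some $q$.
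\end{proof}

\subsection{Distributions carried by a stratum}
We turn to Theorem~\ref{T:support}. Let $u$ be the given distribution. By (F4), there are a point $x^0\in\supp u$ and a stratum $M$ of the cover that contains all points of $\supp u$ near $x^0$. We shall prove that $M$ is thick. We may assume that $\cP(M)\ne\emptyset$, and we fix a maximal chain $J_1\subsetneq\dots\subsetneq J_d$ in $\cP(M)$.

Choose $\nu_i\in\Gamma_{x^0}$ with support $J_i$. By the constant rank theorem, $\pi_{J_i}$ maps a neighborhood of $x^0$ in $M$ onto a submanifold to which $\nu_i$ is normal. So there is a smooth real function $\rho_i$, \emph{depending only on $x_{J_i}$}, that vanishes on $M$ near $x^0$ and has gradient $\nu_i$ at $x^0$. The $\nu_i$ are linearly independent. We can therefore choose $\epsilon\in(0,1)$ and a small open cube $U$ about $x^0$ such that:
\begin{itemize}
\item $\rho=(\rho_1,\dots,\rho_d)$ vanishes on $U\cap\supp u$;
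\item $\rho$ is part of a coordinate system near $\overline U$;
\item $\epsilon\le\partial_j\rho_i\le1/\epsilon$ on $U$ whenever $j\in J_i$.
\end{itemize}

Multiplying by a cut-off function, we may assume that $u$ is supported in $U$. By (F2), $\rho^\beta u=0$ for all multi-indices $\beta$ of large length. Replacing $u$ by a non-zero $\rho^\beta u$ with $|\beta|$ maximal, we arrange that
\begin{equation}\label{E:killed}
\rho_1u=\dots=\rho_du=0.
\end{equation}
The new $u$ is still admissible. Pick $\phi\in C_c^\infty(U)$ with $u(\phi)=1$.

Write $k=k^+-k^-$ for the decomposition of $k\in\ZZ^n$ into positive and negative parts. By \eqref{E:adm},
\[\sum_{l\in\NN^n}\frac{|u(z^{l-l'})|^2}{w(l)}\lesssim(1+|l'|)^{2m}\qquad(l'\in\NN^n).\]
Put $L=2m+n+1$ and $W(k)=w(k^+)(1+|k^-|)^L$. Dividing by $(1+|l'|)^L$ and summing over $l'$, we find that $\sum_{k\in\ZZ^n}|u(z^k)|^2/W(k)<\infty$. Consequently,
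\begin{equation}\label{E:dual}
|u(G)|^2\lesssim\sum_{k\in\ZZ^n}W(k)|\widehat G(k)|^2\qquad(G\in C^\infty(\TT^n)).
\end{equation}
We test this inequality on the functions
\[G_\psi(x)=\phi(x)\int\psi(t)e^{it\cdot\rho(x)}\,dt,\]
where $\psi$ is bounded and measurable, with compact support in $[0,\infty)^d$.

\begin{lemma}\label{L:test}
With a constant independent of $\psi$,
\[\sum_{k\in\ZZ^n}W(k)|\widehat{G_\psi}(k)|^2\lesssim\int|\psi(t)|^2w(\xi(t))\,dt.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:support}]
The function $G_\psi-\phi\int\psi$ is a combination of the $\rho_i$ with coefficients in $C_c^\infty(U)$. So \eqref{E:killed} gives $u(G_\psi)=\int\psi$. By \eqref{E:dual} and Lemma~\ref{L:test},
\[\Bigl|\int\psi\,dt\Bigr|^2\lesssim\int|\psi(t)|^2w(\xi(t))\,dt.\]
Take $\psi(t)=1/w(\xi(t))$ on $[0,T]^d$ and $\psi=0$ elsewhere, and let $T\to\infty$. It follows that the integral in \eqref{E:chain} is finite. The chain was arbitrary, so $M$ is thick by Lemma~\ref{L:cone}.
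\end{proof}

It remains to prove the lemma. The point is that the $j$th frequency of $e^{it\cdot\rho}$ is comparable to $\xi_j(t)$, however large the other frequencies may be.

\begin{proof}[Proof of Lemma~\ref{L:test}]
Let $\psi_R$ be the restriction of $\psi$ to $\{t\colon\xi(t)\in Q_R\}$, and let $G_R=G_{\psi_R}$. A change of variables and Plancherel's theorem give
\begin{equation}\label{E:L2}
\|G_R\|_2\lesssim\|\psi_R\|_2.
\end{equation}
Let $I_{R_j}$ be the interval $[\epsilon R_j/4,\,4R_j/\epsilon]$. We claim that, for all $j$ and $K$,
\begin{equation}\label{E:tail}
\sum_{k\colon k_j=l}|\widehat{G_R}(k)|^2\le C_K(R_j+|l|)^{d-2K}\|\psi_R\|_2^2\qquad(l\in\ZZ\setminus I_{R_j}).
\end{equation}
For $R_j=1$ and $l=0$ this follows from \eqref{E:L2}, so we exclude that case. Split $t=(t',t'')$ and $\rho=(\rho',\rho'')$, where the first group consists of the indices $i$ with $j\in J_i$. If either group is empty, the corresponding integrations below are omitted.

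On the support of $\psi_R$, the entries of $t'$ add up to $\xi_j(t)\in[R_j-1,2R_j]$. Hence
\[\epsilon(R_j-1)\le\partial_j(t'\cdot\rho')\le2R_j/\epsilon.\]
The phase $\Theta=t'\cdot\rho'(x)-lx_j$ therefore satisfies $|\partial_j\Theta|\gtrsim R_j+|l|$, and its higher derivatives are $O(R_j)$. Integration by parts yields
\[\Bigl|\int\phi\,e^{i\Theta}\,dx_j\Bigr|\lesssim(R_j+|l|)^{-K},\]
uniformly in $t'$ and in the other coordinates of $x$. Put $H(t',y)=\int\psi_R(t',t'')e^{it''\cdot y}dt''$. The function $\rho''$ does not depend on $x_j$, and $t'$ ranges over a set of volume $O(R_j^d)$. By the Cauchy--Schwarz inequality,
\[\Bigl|\int G_R(x)e^{-ilx_j}dx_j\Bigr|^2\lesssim(R_j+|l|)^{d-2K}\int|H(t',\rho''(x))|^2\,dt'.\]
Integrate over $x\in U$. By Parseval's identity, the left side becomes a constant multiple of the sum in \eqref{E:tail}. On the right, $\rho''$ is part of a coordinate system, so Plancherel's theorem bounds the double integral by $C\|\psi_R\|_2^2$. This proves \eqref{E:tail}.

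Now put $\omega(R_j,l)=1$ for $l\in I_{R_j}$ and $\omega(R_j,l)=R_j+|l|$ otherwise, and let $\omega_R(k)=\prod_j\omega(R_j,k_j)$. Since $\omega_R(k)^b\le\sum_j\omega(R_j,k_j)^{nb}$, the estimates \eqref{E:L2} and \eqref{E:tail} give
\[\sum_k\omega_R(k)^b|\widehat{G_R}(k)|^2\le C_b\|\psi_R\|_2^2\qquad(b>0).\]
Each integer lies in a bounded number of the intervals $I_{R_j}$, so $\sum_R\omega_R(k)^{-1}\lesssim1$. Also $W(k)\lesssim\omega_R(k)^{a+L}w(R)$, by \eqref{E:doubling}. Applying the Cauchy--Schwarz inequality to $\widehat{G_\psi}=\sum_R\widehat{G_R}$, we conclude that
\begin{align*}
\sum_kW(k)|\widehat{G_\psi}(k)|^2&\lesssim\sum_Rw(R)\sum_k\omega_R(k)^{a+L+1}|\widehat{G_R}(k)|^2\\
&\lesssim\sum_Rw(R)\|\psi_R\|_2^2\asymp\int|\psi(t)|^2w(\xi(t))\,dt.\qedhere
\end{align*}
\end{proof}

This completes the proofs of Theorems~\ref{T:main} and~\ref{T:doubling}.

\section{Families of polynomials}
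We now prove Theorem~\ref{T:ideal} and its corollary. Hurwitz's theorem is no longer available, and the common zeros of an ideal can meet a face $\TT^J\times\DD^{J^c}$ without filling the polydisks $\{\zeta_J\}\times\DD^{J^c}$.

\subsection{Non-density for thick sets}\label{S:lift}
By semialgebraic cell decomposition \cite[\S\S2.3, 2.9]{BCR}, $E(\cI)$ is a finite union of real-analytic manifolds $\Sigma$, each with a set $J$ and a real-analytic map $\gamma\colon\Sigma\to\DD^{J^c}$ such that $(\zeta_J,\gamma(\zeta))\in\cZ(\cI)$ for $\zeta\in\Sigma$.

Suppose that $E(\cI)$ contains a thick stratum $M$. By (F4), an open piece $U$ of $M$ lies in one such $\Sigma$, and we may assume that Theorem~\ref{T:energy} applies to $U$. Take $\phi\in C_c^\infty(U)$ with integral $1$, and for polynomials $q$ set
\[\Lambda(q)=\int q(\zeta_J,\gamma(\zeta))\,\phi(\zeta)\,d\sigma(\zeta).\]
Then $\Lambda$ annihilates $\cI$, and $\Lambda(1)=1$. By \eqref{E:doubling} and Theorem~\ref{T:energy},
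\[\sum_{k\in\NN^n}\frac{|\Lambda(z^k)|^2}{w(k)}\lesssim\sum_{l\in\NN^{J^c}}(1+|l|)^a\cE_w(\gamma^l\phi\sigma)\lesssim\sum_{l\in\NN^{J^c}}(1+|l|)^a\|\gamma^l\phi\|_{C^K}^2.\]
The last series converges, since $\gamma(\supp\phi)$ is a compact subset of $\DD^{J^c}$. So $\Lambda$ is bounded on $\Dw$, and $\cI$ is not dense.

\subsection{Density for thin sets}
In view of Theorem~\ref{T:support}, the other half of Theorem~\ref{T:ideal} follows from the next result.

\begin{theorem}\label{T:idealext}
If $\cI$ is not dense in $\Dw$, then $E(\cI)$ contains the support of a non-zero admissible distribution.
\end{theorem}

We first make some reductions. Enlarging $\cI$ shrinks $E(\cI)$, and $\CC[z]$ is Noetherian, so we may assume that $\cI$ is maximal among non-dense ideals. Let $\cI^\perp$ be the space of bounded functionals annihilating $\cI$. For $g\in\cA$ and $\Lambda\in\cI^\perp$, define $g\Lambda\in\cI^\perp$ by $(g\Lambda)(h)=\Lambda(gh)$. Maximality implies that
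\begin{equation}\label{E:injective}
g\Lambda\ne0\quad\text{whenever }g\in\CC[z]\setminus\cI\text{ and }0\ne\Lambda\in\cI^\perp.
\end{equation}
Applying this twice shows that $\cI$ is prime. Thus $X=\cZ(\cI)$ is irreducible, and $\cI$ consists of all the polynomials vanishing on $X$. If $X$ meets $\DD^n$, then $E(\cI)=\TT^n$ and Lebesgue measure is the required distribution. We assume that it does not.

Fix $0\ne\Lambda\in\cI^\perp$. Put $V=X\cap\overline{\DD}{}^n$, $\Delta(z)=\dist(z,V)$ and $\Omega=(2\DD)^n$. Fix also a smooth function $\kappa\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. We need two lemmas, which are proved in Appendices A and B.

\begin{lemma}[Functional calculus]\label{L:calculus}
The set $V$ is non-empty, and there is an integer $N\geq1$ with the following property. Let $\cC$ be the space of Lipschitz functions $\Phi$ on $\Omega$ for which $\|\Phi\|_{\cC}=\|\Phi\|_\infty+\|\Delta^{-N}\dbar\Phi\|_\infty$ is finite. There is a bounded linear map $\Phi\mapsto\Lambda_\Phi$ from $\cC$ to $\cI^\perp$ such that $\Lambda_1=\Lambda$, $\Lambda_{q\Phi}=q\Lambda_\Phi$ for polynomials $q$, and $\Lambda_\Phi=0$ whenever $\Phi=O(\Delta^N)$.
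\end{lemma}

\begin{lemma}[Separation of faces]\label{L:faces}
There are a polynomial $g\notin\cI$ and a partition of $V\setminus\cZ(g)$ into relatively open semialgebraic sets $V_J$, $\emptyset\neq J\subset[n]$, such that $\pi_J(V_J)\times\TT^{J^c}\subset E(\cI)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:idealext}]
We first localize $\Lambda$ to one of the sets $V_J$. Discard those that are empty. Put $\Delta_J=\dist(\cdot,V_J)$ and $\Delta_J'=\dist(\cdot,V\setminus V_J)$, the distance to the empty set being $\infty$. The common zeros of these two functions lie in $\cZ(g)$. By (F1), there are $\epsilon>0$ and an integer $m\ge1$ such that
\[\Delta_J+\Delta_J'\ge\tau:=\epsilon|g|^m\quad\text{on }\Omega,\text{ for all }J.\]
Off $\cZ(g)$, define $\chi_J=\kappa(\Delta_J/\tau)$; then $|\nabla\chi_J|\lesssim|g|^{-m}$. At points where $\chi_J\ne0$ we have $\Delta_J<\tau/2<\Delta_J'$. Thus $\Delta=\Delta_J$ there, and all the other $\chi_{J'}$ vanish. In particular, $|g|^m\lesssim\Delta$ wherever $\nabla\chi_J\ne0$. The same inequality holds wherever $\sum_J\chi_J\ne1$, for there every $\Delta_J$ exceeds $\tau/4$, while $|g|\lesssim\dist(\cdot,V\cap\cZ(g))$.

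Let $K=m(N+1)$, and let $\Psi_J=g^K\chi_J$, extended by zero to $\cZ(g)$. The preceding estimates show that $\Psi_J\in\cC$ and that $g^K-\sum_J\Psi_J=O(\Delta^N)$. Hence $\sum_J\Lambda_{\Psi_J}=g^K\Lambda$, which is non-zero by \eqref{E:injective}. Fix $J$ with $\Lambda_{\Psi_J}\ne0$, and put $S=\pi_J(V_J)\subset\TT^J$.

Next we construct a distribution on $\overline S$. Extend each $\phi\in C^\infty(\TT^J)$ to a smooth function of $z_J\in\CC^J$ by
\[\tilde\phi(e^{i(x+iy)})=\kappa(|y|)\sum_{|\beta|\le N}\frac{\partial^\beta\phi(x)}{\beta!}(iy)^\beta.\]
With $D=\dist(z_J,\TT^J)$, we have $|\dbar\tilde\phi|\lesssim\|\phi\|_{C^{N+1}}D^N$. On $\Omega$, the functions $\tilde1-1$ and $\widetilde{q\phi}-q\tilde\phi$, for $q\in\CC[z_J]$, are $O(D^N)$. Since $D\le\Delta_J=\Delta$ wherever $\Psi_J\ne0$, the functionals $P(\phi)=\Lambda_{\Psi_J\tilde\phi}$ are defined and satisfy
\[\|P(\phi)\|\lesssim\|\phi\|_{C^{N+1}},\qquad P(q\phi)=qP(\phi),\qquad P(1)=\Lambda_{\Psi_J}\ne0.\]
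If $\supp\phi$ misses $\overline S$, then $\Psi_J\tilde\phi$ vanishes near $V$, and so $P(\phi)=0$.

Finally, we move the support into $S$ itself. The semialgebraic set $\overline S\setminus S$ has smaller dimension than $S$, and so does its real Zariski closure \cite[\S2.8]{BCR}. Some polynomial in $z_J$ and $\bar z_J$ therefore vanishes on $\overline S\setminus S$ but not on all of $S$. Substituting $1/z_j$ for $\bar z_j$ and clearing denominators, we obtain $h\in\CC[z_J]$ with the same property. Then $h\notin\cI$, so $P(h^{N+2})=h^{N+2}P(1)\ne0$ by \eqref{E:injective}. Choose a polynomial $q_0$ at which this functional is non-zero, and set $u(\phi)=P(\phi)(q_0)$.

The distribution $u$ has order at most $N+1$ and is supported in $\overline S$. It is admissible on $\TT^J$, because $u(z^kq)=P(z^k)(qq_0)$. Since $u(h^{N+2})\ne0$, its support is not contained in $\cZ(h)$, by (F2). Multiplying $u$ by a suitable cut-off function supported off $\cZ(h)$, we get a non-zero admissible distribution with support in $S$. Its tensor product with Lebesgue measure on $\TT^{J^c}$ is supported in $E(\cI)$.
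\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:hardy}]
Suppose that $\sum_j\max\{\alpha_j,0\}\le1$. Since $c_M(J)\ge1$ for $J\in\cP(M)$, a thick stratum must have $\Gamma_x=\{0\}$. Decompose the manifolds $\Sigma$ of Section~\ref{S:lift} into real-analytic strata. If $\cI$ is not dense, one of these is thick, and by (F3) it contains an analytic arc $\zeta(t)=e^{ix(t)}$ with $x_j'(0)>0$ for all $j$. The arc $(\zeta_J(t),\gamma(\zeta(t)))$ lies in $\cZ(\cI)$, and its continuation to $t=i\epsilon$ gives a common zero in $\DD^n$.

If instead $\sum_j\max\{\alpha_j,0\}>1$, then $1-\prod_{j\colon\alpha_j>0}z_j$ is not cyclic, by Theorem~\ref{T:main}.
\end{proof}

\section*{Appendix A}
The proof of Lemma~\ref{L:calculus} rests on H\"ormander's theorem \cite[Theorem 4.4.2]{H2}, in the following form. Let $D\subset\Omega$ be open and pseudoconvex, let $\varphi$ be plurisubharmonic on $D$, and let $v$ be a $\dbar$-closed $(0,1)$-form with $\int_D|v|^2e^{-\varphi}<\infty$. Then $\dbar\eta=v$ has a solution with $\int_D|\eta|^2e^{-\varphi}\le C_n\int_D|v|^2e^{-\varphi}$.

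\begin{proof}[Proof of Lemma~\ref{L:calculus}]
Let $F=(p_1,\dots,p_r)$ be a tuple of generators of $\cI$. For $0<\delta\le1$, consider the pseudoconvex sets
\[\Omega_\delta=((1+\delta)\DD)^n,\qquad D_\delta=\{z\in\Omega_\delta\colon|F(z)|<\delta\}.\]
Let $h\in L^2(D_\delta)$ be holomorphic, and put $\chi=\kappa(|F|/\delta)$. Solve $\dbar\eta=h\,\dbar\chi$ on $\Omega_\delta$ with $\varphi=2n\log|F|$, so that
\[\int_{\Omega_\delta}|\eta|^2|F|^{-2n}\lesssim\delta^{-2n-2}\|h\|_{L^2(D_\delta)}^2.\]
Near any point of $X\cap\Omega_\delta$, the function $\eta$ is holomorphic and $|F|^{-2n}$ is not integrable. Hence $\eta$ vanishes at that point. So $H=\chi h-\eta$ is holomorphic on $\Omega_\delta$ and agrees with $h$ on $X\cap\Omega_\delta$. By Cauchy's estimates, $\|H\|_{\cA}\lesssim\delta^{-N_0}\|h\|_{L^2(D_\delta)}$, where $N_0=2n+s+1$.

Since $\cI$ is the full ideal of $X$, the $p_i$ generate the analytic ideal sheaf of $X$ \cite[Proposition 4]{Ser}. By Cartan's Theorem B, a holomorphic function on $\Omega_\delta$ that vanishes on $X$ has the form $\sum_ip_iH_i$, with $H_i$ holomorphic on $\Omega_\delta$. Its product with $\Lambda$ is therefore zero. It follows that $h\Lambda:=H\Lambda$ does not depend on the extension $H$, and does not change when $h$ is restricted to a smaller $D_{\delta'}$. Moreover,
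\begin{equation}\label{E:hbound}
\|h\Lambda\|\lesssim\delta^{-N_0}\|h\|_{L^2(D_\delta)}.
\end{equation}
Taking $h=1$ shows that no $D_\delta$ is empty, so $V\ne\emptyset$ by compactness.

Apply (F1) to $|F|+\dist(\cdot,\overline{\DD}{}^n)$ and $\Delta$. This gives $N$ such that $\Delta^N\lesssim\delta^{N_0+1}$ on $D_\delta$. For $\Phi\in\cC$, solving $\dbar\eta=\dbar\Phi$ on $D_\delta$ with $\varphi=0$ produces a holomorphic function $h_\delta=\Phi-\eta$ with
\[\|\Phi-h_\delta\|_{L^2(D_\delta)}\lesssim\delta^{N_0+1}\|\Phi\|_{\cC}.\]
By \eqref{E:hbound}, $\|h_1\Lambda\|\lesssim\|\Phi\|_{\cC}$ and $\|h_\delta\Lambda-h_{\delta/2}\Lambda\|\lesssim\delta\|\Phi\|_{\cC}$. So $h_\delta\Lambda$ converges along $\delta=2^{-i}$ to a limit $\Lambda_\Phi\in\cI^\perp$ of norm $O(\|\Phi\|_{\cC})$. By \eqref{E:hbound} again, any holomorphic functions $h_\delta$ with $\|\Phi-h_\delta\|_{L^2(D_\delta)}=O(\delta^{N_0+1})$ give the same limit. This proves linearity. The three remaining properties follow on using the approximants $1$, $qh_\delta$ and $0$, respectively.
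\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma~\ref{L:faces}]
For $\emptyset\ne I\subset[n]$, let $X_I\subset\CC^I$ be the Zariski closure of $\pi_I(X)$. By generic smoothness and the irreducibility of $X$, we can choose $g\notin\cI$ such that $X\setminus\cZ(g)$ is smooth and, for every $I$:
\begin{itemize}
\item $\pi_I$ is a submersion from $X\setminus\cZ(g)$ into the smooth part of $X_I$;
\item $\pi_I(X\setminus\cZ(g))$ misses $\TT^I$, unless $X_I\cap\TT^I$ is Zariski dense in $X_I$.
\end{itemize}
For $z\in V$, let $J(z)$ be the set of $j$ such that the $j$th coordinate is unimodular on a neighborhood of $z$ in $V$. We shall show that $J(\cdot)$ is locally constant on $V\setminus\cZ(g)$, and that its level sets are the required $V_J$.

Fix $z^0\in V\setminus\cZ(g)$, and let $I=\{j\colon|z^0_j|=1\}$. This set is non-empty because $X$ misses $\DD^n$. By the choice of $g$, the set $X_I\cap\TT^I$ is Zariski dense in $X_I$. If a polynomial $q$ vanishes on $X_I$, then the Laurent polynomial $\overline{q(1/\bar z)}$ vanishes on $X_I\cap\TT^I$, and hence on $X_I\cap(\CC\setminus\{0\})^I$. In the local coordinates $z_j=z_j^0e^{i\theta_j}$, the manifold $X_I$ is therefore invariant under complex conjugation of $\theta$. Its tangent space at $0$ is thus the complexification of a subspace $T\subset\RR^I$. By (F3), there are $J\subset I$ and non-negative vectors $\nu\in T^\perp$ and $v\in T$ with supports $J$ and $I\setminus J$.

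Suppose that $J\ne\emptyset$. The same reasoning shows that $X_J$ is invariant under conjugation, and its tangent space is the complexification of $\pi_J(T)$. As $\nu$ is orthogonal to $\pi_J(T)$, there is a holomorphic germ $\rho(\theta_J)$ that vanishes on $X_J$ and has gradient $\nu$ at $0$. Averaging it with $\overline{\rho(\bar\theta_J)}$, we may assume that $\rho$ is real for real $\theta_J$. For $z\in V$ tending to $z^0$, we then have
\[0=\Im\rho(\theta_J)=\sum_{j\in J}(\nu_j+o(1))\Im\theta_j,\qquad\Im\theta_j\ge0.\]
Hence $|z_j|=1$ for all $j\in J$ and all $z\in V$ near $z^0$.

Now, whether or not $J$ is empty, lift $iv$ to a tangent vector of $X$ at $z^0$. It lies in the kernel of $d\pi_J$, which has constant rank, so it extends to a local vector field on $X$ tangent to the fibers of $\pi_J$. Near $z^0$, the flow of this field fixes $z_J$ and strictly decreases $|z_j|$ for $j\in I\setminus J$. Thus every $z\in V$ near $z^0$ is a limit of points of $X\cap(\{z_J\}\times\DD^{J^c})$.

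It follows that $J\ne\emptyset$, and that $J(z)=J$ and $\{z_J\}\times\TT^{J^c}\subset E(\cI)$ for all such $z$. The level sets of $J(\cdot)$ are therefore relatively open. They are unions of connected components of the semialgebraic set $V\setminus\cZ(g)$, and so they are semialgebraic.
\end{proof}

\end{document}
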